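\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Sobolev threshold for time-dependent singular sets]
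{The Sobolev threshold for time-dependent singular sets\\
of the heat equation with a source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\partial_tu-\Delta u=u^p$ in $\R^n$ which are
singular on a prescribed moving compact submanifold of codimension $N\geq3$ and
approach the singular steady state there at a power rate, where $p>N/(N-2)$.
We prove that every smooth motion occurs if and only if $p<(N+2)/(N-2)$.
First, for $p\geq(N+2)/(N-2)$, we show that a generic smooth motion carries no
such solution, even near the submanifold and for a short time. Next, for
$p<(N+2)/(N-2)$, we solve the initial value problem and construct solutions
defined for all times. Finally, for every $p>N/(N-2)$, we show that a point
singularity can locally follow any analytic curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
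Let $\{M_t\}_{t\in I}$ be a smooth family of compact $m$-dimensional
submanifolds of $\R^n$, where $I$ is an interval, $m\geq0$ and $N:=n-m\geq3$.
This paper deals with positive solutions of the heat equation with a source term
\begin{equation}\label{eq:main}
 \partial_tu-\Delta u=u^p,\qquad x\notin M_t,\ t\in I,
\end{equation}
which tend to $+\infty$ on $M_t$. We ask for which $p>1$ the motion of the
singular set can be prescribed freely. Throughout, $d=d(x,M_t)$ is the distance
to $M_t$, and
\[
 p_{sg}:=\frac{N}{N-2},\qquad p_S:=\frac{N+2}{N-2},\qquad \beta:=\frac2{p-1}.
\]

For the absorption term $-u^p$, this question was answered by Takahashi and
Yanagida \cite{TYa} when $m=0$, and by Takahashi and Yamamoto \cite{TY} when
$m\geq1$. Singular solutions with a prescribed motion exist if $p<p_{sg}$, and
the set is removable if $p\geq p_{sg}$. The proofs in \cite{TY} use comparison
functions and the capacity criterion of Baras and Pierre \cite{BP}. With a
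source term, singularities survive beyond $p_{sg}$, and this is the range which
we study.

We first recall what is known for the elliptic equation $-\Delta u=u^p$ outside
a fixed submanifold. For $p>p_{sg}$, the model is the singular steady state
\[
 L|y|^{-\beta}\quad(y\in\R^N),\qquad
 L:=\bigl(\beta(N-2-\beta)\bigr)^{\frac1{p-1}}.
\]
If $m=0$ and $p_{sg}<p<p_S$, every nonremovable singularity is asymptotic to
this model, by Gidas and Spruck \cite{GS}; see also \cite{CGS}. In the same
range of $p$, Mazzeo and Pacard \cite{MP} proved that every smooth compact
submanifold is the singular set of a solution with this behavior. Their result
includes the singular Yamabe problem for submanifolds with $0<m<(n-2)/2$.

For \eqref{eq:main}, the corresponding behavior is
\begin{itemize}
\item[(A)] $d^\beta u=L+O(d^\kappa)$ as $d\to0$, uniformly in $t$, for some
$\kappa>0$.
\end{itemize}
We shall also consider the weaker condition
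\begin{itemize}
\item[(B)] $d^\beta u\to L$ as $d\to0$, uniformly in $t$.
\end{itemize}
Sato and Yanagida \cite{SY} constructed solutions of this kind with a prescribed
moving point singularity, locally in time, when
\[
 p_{sg}<p<p_H:=\frac{N+2\sqrt{N-1}}{N-4+2\sqrt{N-1}}.
\]
Self-similar examples are given in \cite{SY2}. Moving points were later treated
by Kan and Takahashi \cite{KT} for $p<p_{sg}$ and by Takahashi \cite{Ta} for
$p=p_{sg}$, where the profile is different. Htoo, Takahashi and Yanagida
\cite{HTY} obtained moving singular sets of higher dimension, under a growth
restriction, from singular solutions of the linear equation. To our knowledge,
the problem of prescribing the motion has remained open for all $p\geq p_H$,
even for a point. For $N=3$, we have $p_{sg}=3$, $p_H\approx3.19$ and $p_S=5$.

The exponent $p_H$ comes from the linearized operator
$\partial_t-\Delta-pL^{p-1}|y|^{-2}$. When $p$ passes $p_H$, the coefficient of
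the potential passes the Hardy constant $(N-2)^2/4$. By Baras and Goldstein
\cite{BG}, the linearized equation then has no positive solution, and so the
usual comparison functions are not available.

We show that the true threshold is $p_S$. For $p_{sg}<p<p_S$ and every $m$, each
smooth motion is the singular set of a solution satisfying (A), on the whole
prescribed time interval (Theorem \ref{th:ex}). This is the parabolic
counterpart of the theorem of Mazzeo and Pacard. For $p\geq p_S$, a generic
smooth motion admits no such solution, even locally (Theorem \ref{th:nex}).
Unlike in \cite{TY}, the reason is not removability. Indeed, a point singularity
can locally follow any analytic curve for every $p>p_{sg}$
(Theorem \ref{th:an}). The situation above $p_S$ thus resembles Lewy's example
\cite{Le} of an equation which is solvable for analytic data but not for generic
smooth data.

Both main theorems come from the part of the linearized equation which is radial
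in the normal variable. Its stationary equation has two independent solutions.
If $p<p_S$, both are less singular than $|y|^{-\beta}$. Then no boundary
condition is needed on $M_t$, and the singular set can be used as a boundary
control. We invert the operator by a null control on each dyadic scale, with the
Gevrey series of Jones \cite{Jo} and Martin, Rosier and Rouchon \cite{MRR}. No
positivity is needed for this. We combine this inverse with the profiles of
\cite{MP} and an inner--outer decomposition in the spirit of \cite{CDM}. If
$p\geq p_S$, condition (A) excludes both solutions, and the problem is
overdetermined. We show that a small perturbation of the motion, with
arbitrarily high finite smoothness, violates a compatibility condition. The
weighted spaces and scaling arguments follow \cite{Ma,MP}, and the use of
Baire's theorem follows \cite{Le}.

The paper is arranged as follows. Section \ref{sec:results} contains the
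statements and the notation. Sections \ref{sec:nonex} and \ref{sec:ex} contain
the proofs of nonexistence and existence. The geometric facts and the linear
theory on which they depend are established afterwards, in Sections
\ref{sec:geom} and \ref{sec:lin}.

\section{Main results}\label{sec:results}
\subsection{Statements}
Fix a compact connected smooth submanifold $M\subset\R^n$ without boundary, of
dimension $m\geq0$ and codimension $N\geq3$. A \emph{motion} on a closed
interval $I$ is a map $F\in C^\infty(M\times I;\R^n)$ such that each
$F_t:=F(\cdot,t)$ is an embedding. We put $M_t:=F_t(M)$ and
$\cM:=\bigcup_t(M_t\times\{t\})$. A motion on $\R$ is \emph{uniform} if each of
its derivatives of positive order is bounded and, for some $C_0>0$,
\begin{equation}\label{eq:F}
 |F_t(z)-F_t(z')|\geq C_0^{-1}|z-z'|,\qquad
 |F_t(z)-F_s(z)|\leq C_0|t-s|^{1/2}.
\end{equation}
The conditions \eqref{eq:F} also appear in \cite{TY}.

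\begin{example}\label{ex:ext}
Time-periodic motions are uniform. Moreover, every motion on $[0,1]$ is the
restriction of a uniform one. Indeed, extend it to a slightly larger interval,
and compose it with a smooth map from $\R$ into that interval which is the
identity on $[0,1]$ and is constant for large $|t|$.
\end{example}

Let $\cF$ be the set of motions on $[0,1]$ with the $C^\infty$ topology. It is
open in a Fr\'echet space, so that its residual subsets are dense. We begin with
nonexistence.

\begin{theorem}\label{th:nex}
Let $p\geq p_S$. Then every $F$ in a residual subset of $\cF$ has the following
property. For any nonempty open interval $J\subset(0,1)$ and any $\delta>0$, no
positive classical solution of \eqref{eq:main} in $\{0<d<\delta,\ t\in J\}$
satisfies {\rm(A)}. If $p>p_S$ and $(N-3)p\neq N+1$, then no such solution
satisfies {\rm(B)}.
\end{theorem}

Below $p_S$, there is no restriction on the motion.

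\begin{theorem}\label{th:ex}
Let $p_{sg}<p<p_S$ and let $F$ be a uniform motion.
\begin{itemize}
\item[(i)] Let $u_0\in C(\R^n\setminus M_0)$ be nonnegative and bounded outside
each neighborhood of $M_0$. Suppose that $u_0$ is $C^3$ near $M_0$ and that
\[
 |\nabla^j(d^\beta u_0-L)|\leq Cd^{\kappa_0-j}\qquad(j=0,1,2,3)
\]
there, for some $\kappa_0>0$. Then, for some $T>0$, \eqref{eq:main} has a
positive classical solution in $(\R^n\times(0,T])\setminus\cM$ which takes the
initial value $u_0$ continuously and satisfies {\rm(A)}.
\item[(ii)] Let $\beta<\gamma<N-2$. For each small $\eps>0$, \eqref{eq:main} has
a positive classical solution in $(\R^n\times\R)\setminus\cM$ which satisfies
{\rm(A)} uniformly for $t\in\R$ and
\[
 u\leq C\min\{d^{-\beta},\eps^{\gamma-\beta}d^{-\gamma}\},
\]
where $C$ does not depend on $\eps$.
\end{itemize}
These solutions also satisfy the equation across $\cM$ in the sense of
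distributions.
\end{theorem}

Together with Example \ref{ex:ext}, the two theorems determine the threshold.

\begin{corollary}
Let $p>p_{sg}$. Every motion on $[0,1]$ is the singular set of a positive
solution satisfying {\rm(A)} if and only if $p<p_S$.
\end{corollary}

For a point, the motions which do occur locally are dense for every $p>p_{sg}$.

\begin{theorem}\label{th:an}
Let $m=0$, $p>p_{sg}$ and $M_t=\{\xi(t)\}$, where $\xi$ is real analytic near
$[0,1]$. Then, for some $\delta>0$, \eqref{eq:main} has a positive classical
solution in $\{0<d<\delta,\ 0\leq t\leq1\}$ which satisfies {\rm(A)}.
\end{theorem}

\begin{remark}
Theorem \ref{th:nex} concerns solutions modeled on $Ld^{-\beta}$. It does not
exclude other profiles, such as the oscillating ones at $p=p_S$. We make no
claim of uniqueness in Theorems \ref{th:ex} and \ref{th:an}. For $m=0$, Theorem
\ref{th:ex} (ii) extends to H\"older curves of any exponent greater than $1/2$;
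see Remark \ref{rem:rough}.
\end{remark}

\subsection{The equation near the singular set}
We fix the notation for the proofs. By Example \ref{ex:ext}, a given motion may
be assumed uniform. For some small $r_0>0$, each $x$ with $d<8r_0$ is uniquely
written as $x=z+y$, where $z\in M_t$, $y\perp T_zM_t$ and $|y|=d$. Put
\[
 r:=|y|,\qquad \omega:=y/r,\qquad \vartheta:=r\partial_r.
\]
Let $\Delta_S$ be the Laplacian in $\omega$ and let $\Pi$ be the mean value in
$\omega$. We call $w$ \emph{radial} if $w=\Pi w$. Let $\mathbf V$ and
$\mathbf H$ be the normal velocity and the mean curvature vector of $M_t$, and
put $\mathbf v:=\mathbf V-\mathbf H$.

The normal connection lifts vector fields on $\cM$ to the tube $\{r<8r_0\}$. We
write $D_t$ for $\partial_t+\mathbf V\cdot\nabla$ and for its lift. The
\emph{tangential fields} are $D_t$ and the lifts of smooth fields tangent to the
$M_t$. The lift of $D_t-\Delta_{M_t}$ is denoted by $\cT$.

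We use two kinds of radial solution $\Phi$ of $\Delta\Phi+\Phi^p=0$ in
$\R^N\setminus\{0\}$. The first is $\Phi_\infty:=Lr^{-\beta}$. For
$p_{sg}<p<p_S$, there is also a positive solution $\Phi_1$ such that
$r^\beta\Phi_1\to L$ as $r\to0$ and $r^{N-2}\Phi_1$ has a positive limit as
$r\to\infty$; see \cite[Proposition 1]{MP}. In the variable $\log r$, the
function $r^\beta\Phi_1$ is an orbit joining two hyperbolic equilibria. Hence
both limits are attained at a power rate, together with $\vartheta$-derivatives.
Moreover $\Phi_1'<0$, since $r^{N-1}\Phi_1'$ decreases from $0$. Put
$\Phi_\eps(r):=\eps^{-\beta}\Phi_1(r/\eps)$.

For any of these $\Phi$, set $W:=r^2\Phi^{p-1}$, $B:=N-2+2\vartheta\Phi/\Phi$
and
\begin{gather*}
 \cA w:=r^2\Phi^{-1}(\Delta_y+p\Phi^{p-1})(\Phi w)
 =\vartheta^2w+B\vartheta w+\Delta_Sw+(p-1)Ww,\\
 \cL:=r^2\cT-\cA,\qquad \cQ(w):=W\bigl((1+w)^p-1-pw\bigr).
\end{gather*}
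We write $\cH:=\partial_t-\Delta$ and define the error operator $\cE$ by
\[
 \cE v:=r^2\Phi^{-1}(\cT-\Delta_y-\cH)(\Phi v).
\]
Then
\begin{equation}\label{eq:id}
 r^2\Phi^{-1}\cH\bigl(\Phi(1+w)\bigr)=\cL w+W(1+pw)-\cE(1+w).
\end{equation}
Thus $u=\Phi(1+w)$ solves \eqref{eq:main} if and only if
\begin{equation}\label{eq:w}
 \cL w=\cQ(w)+\cE(1+w).
\end{equation}

For $P=(x,t)$ with $0<r\leq r_0$, let $Q_P$ be the cylinder
$B_{r/4}(x)\times(t-r^2/16,t]$, intersected with the time interval under
consideration. Let $|w|_{k,P}$ be the parabolic H\"older norm of order $k+1/2$
of $w(x+r\,\cdot,t+r^2\,\cdot)$ on the rescaled cylinder. For a weight
$\varpi(r)>0$, put
\[
 \|w\|_{k,\varpi}:=\sup_P\varpi(r)^{-1}|w|_{k,P}.
\]
By Proposition \ref{pro:geom}, $\cE$ contains no time derivative, and
\begin{equation}\label{eq:E}
 |\cE v|_{k,P}\leq C_kr|v|_{k+2,P},\qquad
 \cE1=(\vartheta\Phi/\Phi)\,\mathbf v\cdot y+O(r^2).
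\end{equation}
By interior estimates we mean the local $L^\infty$, H\"older and Schauder
estimates of \cite{LSU}, applied after rescaling to cylinders slightly larger
than $Q_P$.

Finally, put $b:=N-2-2\beta$. Then $|b|<N-2$, and $b\geq0$ exactly when
$p\geq p_S$. For $\Phi=\Phi_\infty$, we have $B=b$ and $(p-1)W=N-2+b$. In this
case $\cA$ acts on spherical harmonics of degree $\ell$ as $I_\ell(\vartheta)$,
where
\[
 I_\ell(\lambda):=\lambda^2+b\lambda+N-2+b-\ell(\ell+N-2)
 =(\lambda+b/2)^2-\nu_\ell^2,\qquad \re\nu_\ell\geq0.
\]
The real parts of the roots of the $I_\ell$ are called \emph{indicial values}.

\section{Nonexistence of singular solutions}\label{sec:nonex}
In this section, $b\geq0$ and $\Phi=\Phi_\infty$. The roots of $I_0$ have
nonpositive real parts, and negative ones if $b>0$. The roots of $I_1$ are $-1$
and $1-b$, so that $\nu_1=|1-b/2|$. Also $I_\ell(0)<0$ for $\ell\geq2$. Hence
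$0$ is not indicial unless $b\in\{0,1\}$. If $b<1$, then
$\nu_0\in i\R\setminus\{0\}$ and $I_\ell(1)<0$ for $\ell\geq2$. In that case
$1-b$ is the only indicial value in $(0,1]$, and we put
\[
 \tau(r):=r^{1-b}\quad(0<b<1),\qquad \tau(r):=r\log(1/r)\quad(b=0).
\]
Note that $r=o(\tau(r))$ as $r\to0$.

A linear operator $\mathcal P$ is called \emph{negligible} if
$|\mathcal Pv|_{0,P}\leq o(1)|v|_{2,P}$ uniformly as $r\to0$. Our tool is the a
priori estimate of Proposition \ref{pro:apriori}, which holds for $\cL$ plus any
negligible operator.

\subsection{Behavior of solutions near the singular set}

\begin{lemma}\label{lem:reg}
Let $w$ solve \eqref{eq:w} for $0<r<\delta$ and $t_1<t\leq t_2$. Suppose that
$|w|\leq Cr^\kappa$, where $\kappa\in(0,1)$ is not indicial. Then the following
hold as $r\to0$, locally uniformly for $t\in(t_1,t_2]$.
\begin{itemize}
\item[(i)] If $\kappa\leq\kappa'<1$ and $[\kappa,\kappa']$ contains no indicial
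value, then $w=O(r^{\kappa'})$. This remains true for $\kappa=0$, provided that
$b\notin\{0,1\}$ and $w\to0$ uniformly.
\item[(ii)] $|Z_1\cdots Z_jw|_{k,P}=O(r^\kappa)$ for all $j$, $k$ and all
tangential fields $Z_i$.
\item[(iii)] If $b<1$, there is a continuous normal vector field $a(z,t)$ such
that
\[
 w=\tau(r)\,a\cdot\omega+o(\tau(r)).
\]
If $b=0$, then $a=-\beta\mathbf v/2$. If $b>0$, the remainder is
$O(r^{\kappa''})$ for some $\kappa''>1-b$.
\end{itemize}
\end{lemma}

\begin{proof}
Interior estimates and \eqref{eq:E} give $|w|_{k,P}=O(r^\kappa)$ for all $k$,
and $|w|_{k,P}\to0$ in the case $\kappa=0$. Let $\zeta=\zeta_1(r)\zeta_2(t)$ be
a cut-off function such that $\zeta_1$ has small support and equals $1$ near
$0$, and $\zeta_2$ vanishes near $t_1$. With $q:=\cQ(w)/w$, the operator $\cE+q$
is negligible, and
\[
 (\cL-\cE-q)(\zeta w)=\zeta\,\cE1+r^2\zeta_1\zeta_2'w
\]
up to a smooth function which vanishes for small $r$. The right-hand side is
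$O(r)$ in $|\cdot|_{0,P}$. Proposition \ref{pro:apriori} with
$\varpi=r^\kappa(r+h)^{\kappa'-\kappa}$ bounds $\|\zeta w\|_{2,\varpi}$
independently of $h>0$. Letting $h\to0$ gives (i).

We prove (ii) by induction on $j$. Put $w':=Z_2\cdots Z_jw$. Let $\varphi_h$ be
the flow of $Z_1$, and put $w_h:=(w'-w'\circ\varphi_{-h})/h$ for $h>0$. Then
$\|\zeta w_h\|_{2,r^\kappa}$ is finite for each $h$. Differentiate \eqref{eq:w}
by $Z_2\cdots Z_j$ and take the difference quotient. By Proposition
\ref{pro:geom} (ii) and the induction hypothesis,
\[
 |(\cL-\cE-q_h)w_h|_{0,P}\leq Cr^\kappa,\qquad |q_h|_{0,P}\leq Cr^\kappa
\]
for a suitable function $q_h$, uniformly in $h$. Since $w_h$ is an average of
translates of $Z_1w'$, and $|r^2Z_1w'|_{0,P}\leq C|w'|_{2,P}$, the term
$r^2\zeta_1\zeta_2'w_h$ obeys the same bound. Hence Proposition
\ref{pro:apriori} bounds $\|\zeta w_h\|_{2,r^\kappa}$ uniformly in $h$. This
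gives the claim for $k=2$, and interior estimates give it for all $k$.

Let $b<1$. By (i), (ii) and \eqref{eq:E}, on each normal space we have
\[
 \cA w=\beta\,\mathbf v\cdot y+O(r^{2\kappa'})\qquad\text{for every }\kappa'<1-b.
\]
Put $\tilde w:=w$ if $b>0$, and
$\tilde w:=w-(\beta/2)(\mathbf v\cdot y)\log r$ if $b=0$. Then
$\cA\tilde w=O(r^{\kappa''})$ for some $\kappa''>1-b$ with $I_2(\kappa'')<0$. By
variation of constants, the component of $\tilde w$ of degree $0$ is
$O(r^{\kappa''})$, and that of degree $1$ is
$r^{1-b}\tilde a\cdot\omega+O(r^{\kappa''})$ with a bounded $\tilde a$. The
$L^2(S^{N-1})$-norm $U$ of the remaining part satisfies
$-I_2(\vartheta)U\leq Cr^{\kappa''}$ where it is positive. Since $I_2(0)<0$ and
$I_2(\kappa'')<0$, the maximum principle gives $U\leq Cr^{\kappa''}$. Local
elliptic estimates turn this into a pointwise bound. All constants are uniform
in $(z,t)$. Thus $a$ is the uniform limit of $N\tau(r)^{-1}\Pi(\omega w)$, and
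so it is continuous.
\end{proof}

\subsection{Motions which cannot occur}
Let $F$ be a motion defined near $t=0$, let $z_0\in M_0$, and let $e\in\R^n$ be
a vector which is not tangent to $M_0$ at $z_0$. For $\eps>0$ and an integer
$\sigma\geq4$, put
\[
 \eta(t):=\eps t_+^\sigma,\qquad t_+:=\max\{t,0\}.
\]
Given a solution $\tilde u$ which is singular on the perturbed sets
$M_t+\eta(t)e$, we define $w$ near the unperturbed sets $M_t$ by
\[
 \tilde u(x+\eta(t)e,t)=\Phi(r)(1+w).
\]
For $t\leq0$, the function $w$ solves \eqref{eq:w}, and Lemma \ref{lem:reg}
applies to it.

\begin{proposition}\label{pro:key}
There is no classical solution $\tilde u$ in a punctured neighborhood of
$M_t+\eta(t)e$, for small $|t|$, such that $|w|\leq Cr^\kappa$ with some
$\kappa>0$ and one of the following holds.
\begin{itemize}
\item[(a)] $b>0$ and $\kappa>1-b$.
\item[(b)] $b<1$ and $a(z_0,0)\cdot e\neq0$.
\end{itemize}
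\end{proposition}

\begin{proof}
Suppose that $\tilde u$ exists. We may decrease $\kappa$ so that it belongs to
$(0,1)$ and is not indicial, keeping (a) if it holds. Put
$\cD v:=\Phi^{-1}e\cdot\nabla_x(\Phi v)$. Then $\cD1=-\beta\,e\cdot\omega/r$ and
\begin{equation}\label{eq:drift}
 \cL w=\cQ(w)+\cE(1+w)+\eta'r^2\cD(1+w).
\end{equation}
Interior estimates give $|w|_{2,P}\leq Cr^\kappa$ for small $|t|$.

\emph{Step 1. Continuation of the past.}
Identify the tubes at different times by the flow of $D_t$. Set $w_0:=w$ for
$t\leq0$ and
\[
 w_0:=\sum_{j=0}^{\sigma+1}\frac{t^j}{j!}(D_t^jw)(\cdot,0-)\qquad\text{for }t>0.
\]
By Lemma \ref{lem:reg} (ii) and Taylor's formula, the residual
$f_0:=\cL w_0-\cQ(w_0)-\cE(1+w_0)$ satisfies
$|f_0|_{0,P}\leq Ct_+^\sigma r^\kappa$. The difference $\phi:=w-w_0$ vanishes
for $t\leq0$. With $q:=\int_0^1\cQ'(w_0+s\phi)\,ds$, it solves
\begin{equation}\label{eq:phi}
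 \tilde\cL\phi=\eta'r^2\cD(1+w_0)-f_0,\qquad
 \tilde\cL:=\cL-\cE-q-\eta'r^2\cD.
\end{equation}
The operator $\tilde\cL-\cL$ is negligible. Fix a cut-off function $\zeta_1(r)$
as before. Near the support of $\zeta_1'$, the function $w$ is a smooth function
of $(x,t,\eta(t))$, because $\tilde u$ is smooth there. Hence in that region
\begin{equation}\label{eq:far}
 \nabla^j\phi=O(t_+^\sigma),\qquad
 \partial_t\nabla^j\phi=O(t_+^{\sigma-1})\qquad(j\geq0).
\end{equation}

\emph{Step 2. Estimates of $\phi$ and $\Pi\phi$.}
Let $\rho>0$ be small. We consider $t\leq\rho^2$ and write $R:=r/\rho$. Then
\[
 |\eta|_{0,P}+\rho^2|\eta'|_{0,P}\leq C\rho^{2\sigma}(1+R)^{1/2}.
\]
Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
$g:=(1-\chi(R))\cD(1+w_0)$. Then $|g|_{2,P}\leq C/r$, and
\[
 \tilde\cL(\phi-\eta g)=\chi(R)\eta'r^2\cD(1+w_0)-\eta\tilde\cL g-f_0.
\]
The right-hand side is bounded by $C\rho^{2\sigma-1}R^\kappa$ in
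$|\cdot|_{0,P}$. By \eqref{eq:far}, so is
$[\tilde\cL,\zeta_1](\phi-\eta g)$. Proposition \ref{pro:apriori} gives the same
bound for $|\zeta_1(\phi-\eta g)|_{2,P}$. Therefore, in a fixed tube,
\begin{equation}\label{eq:first}
 |\phi|\leq C\rho^{2\sigma-1}R^\kappa,\qquad
 |\phi|_{2,P}\leq C\rho^{2\sigma-1}(R^\kappa+R^2).
\end{equation}

In case (b), we need a better estimate of $\Pi\phi$. By Lemma \ref{lem:reg} and
interior estimates, for $0\leq t\leq\rho^2$ we have
\begin{equation}\label{eq:w0}
 |w_0|_{2,P}\leq C\tau(r)+C(\rho^2+r^2)\leq C\tau(\rho)(1+R).
\end{equation}
Since $\Pi$ commutes with $\cL$ and $\Pi\cD1=0$, \eqref{eq:phi} yields
\begin{equation}\label{eq:mean}
 \cL\Pi\phi=\Pi\bigl[q\phi+\cE\phi+\eta'r^2\cD(w_0+\phi)-f_0\bigr].
\end{equation}
Here $|q|_{0,P}\leq C(|w_0|_{0,P}+|\phi|_{0,P})$. By \eqref{eq:E},
\eqref{eq:first} and \eqref{eq:w0}, the right-hand side is bounded by
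$C\tau(\rho)\rho^{2\sigma-1}(R^\kappa+R^4)$ in $|\cdot|_{0,P}$. By
\eqref{eq:far}, so is $[\cL,\zeta_1]\Pi\phi$. The radial case of Proposition
\ref{pro:apriori} gives
\begin{equation}\label{eq:second}
 |\Pi\phi|_{2,P}\leq C\tau(\rho)\rho^{2\sigma-1}(R^\kappa+R^4).
\end{equation}

\emph{Step 3. The limit equations.}
Take local coordinates $(z,y,t)$ centered at $(z_0,0)$ as in Section
\ref{sec:geom}, and substitute $(\rho z,\rho y,\rho^2t)$. Along a sequence
$\rho\to0$, the functions $\rho^{1-2\sigma}\phi$ converge locally, with their
derivatives in the equation, to a function $\phi_1$ on
$\R^m\times(\R^N\setminus\{0\})\times\R$. In case (b), the functions
$\tau(\rho)^{-1}\rho^{1-2\sigma}\Pi\phi$ converge to a radial function $\phi_2$.
Both limits vanish for $t\leq0$. Using \eqref{eq:first} and \eqref{eq:second}
with $\rho\sqrt{1+t}$ in place of $\rho$, we obtain
\[
 |\phi_1|\leq C(1+t)^\sigma r^\kappa,\qquad
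 |\phi_i|_{2,P}\leq C(1+t)^\sigma(r^\kappa+r^4)\qquad(t\geq0).
\]
In case (b), Lemma \ref{lem:reg} and \eqref{eq:w0} also show that
$\tau(\rho)^{-1}w_0$ converges for $t\geq0$, with its spatial gradient, to
\[
 w_\infty:=r^{1-b}a(z_0,0)\cdot\omega.
\]
Let $\cL_0:=r^2(\partial_t-\Delta_z)-\cA$ and $q_0:=\cQ''(0)=p(p-1)L^{p-1}$.
Since $\rho=o(\tau(\rho))$, the limits of \eqref{eq:phi} and \eqref{eq:mean} are
\[
 \cL_0\phi_1=\eta'r^2\cD1,\qquad
 \cL_0\phi_2=\Pi\bigl[q_0w_\infty\phi_1+\eta'r^2\cD w_\infty\bigr].
\]
Only the normal component of $e$ at $z_0$ enters these equations, and we now
denote it by $e$. Lemma \ref{lem:liou}, applied to differences of translates,
shows that $\phi_1$ and then $\phi_2$ do not depend on $z$.

Put $\hat\phi_i:=(\eps\sigma!)^{-1}\int_0^\infty\exp(-t)\phi_i\,dt$ and
\[
 \psi_1:=\hat\phi_1-\cD1,\qquad \psi_2:=\hat\phi_2-\Pi\cD w_\infty.
\]
Differentiating $\Delta\Phi+\Phi^p=0$ and
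$(\Delta+p\Phi^{p-1})(\Phi w_\infty)=0$ in the direction $e$, we find
$\cA\cD1=0$ and $\cA\cD w_\infty=-q_0w_\infty\cD1$. Consequently,
\begin{equation}\label{eq:psi}
 (r^2-\cA)\psi_1=0,\qquad (r^2-\cA)\psi_2=q_0\Pi[w_\infty\psi_1].
\end{equation}

\emph{Step 4. The contradiction.}
On harmonics of degree $1$, the first equation in \eqref{eq:psi} is the modified
Bessel equation of order $\nu_1$ for $r^{b/2}\psi_1$. Its solutions of
polynomial growth are the multiples of the Macdonald function $K_{\nu_1}$. Since
$\hat\phi_1=O(r^\kappa)$ and $e\neq0$, the component of $\psi_1$ of degree $1$
is $c_1r^{-b/2}K_{\nu_1}(r)\,e\cdot\omega$, where $c_1\neq0$ and
\begin{equation}\label{eq:K}
 c_1r^{-b/2}K_{\nu_1}(r)=\beta r^{-1}+O(r^\kappa)\qquad\text{as }r\to0.
\end{equation}
This is false for $b\geq2$, since then $r^{1-b/2}K_{\nu_1}(r)\to\infty$. For
$0<b<2$, we have $0<\nu_1<1$ and
$r^{-b/2}K_{\nu_1}=c'r^{-1}+c''r^{1-b}+O(r)$ with $c'c''\neq0$. Hence
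\eqref{eq:K} is also false if $\kappa>1-b$. This settles case (a).

In case (b), put $Y:=r^{b/2}\psi_2$. By \eqref{eq:psi},
\[
 (r^2+\nu_0^2-\vartheta^2)Y=c_2r^{1-b}K_{\nu_1},\qquad
 c_2:=q_0c_1\,a(z_0,0)\cdot e/N\neq0.
\]
As $\cD w_\infty$ is homogeneous of degree $-b$, we have
$Y=c_3r^{-b/2}+O(r^\kappa)$ near $0$, and this expansion can be differentiated
by $\vartheta$. Recall that $\nu_0\in i\R\setminus\{0\}$, so that $K_{\nu_0}$ is
a combination of $r^{\pm\nu_0}$ up to $O(r^2)$. Multiply the equation by
$K_{\nu_0}/r$ and integrate by parts. Since $Y$ has polynomial growth,
\begin{equation}\label{eq:green}
\begin{aligned}
 c_2\int_h^\infty r^{-b}K_{\nu_0}K_{\nu_1}\,dr
 &=(K_{\nu_0}\vartheta Y-Y\vartheta K_{\nu_0})(h)\\
 &=c_+h^{-b/2+\nu_0}+c_-h^{-b/2-\nu_0}+o(1)
\end{aligned}
\end{equation}
as $h\to0$, with some constants $c_\pm$.

On the other hand, for $\re s>\nu_1$, formula 6.576.4 of \cite{GR} states that
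\begin{equation}\label{eq:GR}
 \int_0^\infty r^{s-1}K_{\nu_0}K_{\nu_1}\,dr
 =\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}
 \Gamma\Bigl(\frac{s\pm\nu_0\pm\nu_1}{2}\Bigr)=:\Xi(s).
\end{equation}
Near $0$, the product $K_{\nu_0}K_{\nu_1}$ is a combination of
$r^{-\nu_1\pm\nu_0}$ plus a bounded function. Subtract these two terms on
$(0,1)$ and continue \eqref{eq:GR} analytically to $s=1-b>0$. This shows that
the integral in \eqref{eq:green} equals
\[
 \Xi(1-b)+c_+'h^{-b/2+\nu_0}+c_-'h^{-b/2-\nu_0}+o(1).
\]
No nontrivial combination of $1$ and $h^{-b/2\pm\nu_0}$ tends to $0$, and so
$\Xi(1-b)=0$. But $\Gamma(1-b)$ is finite and the Gamma function has no zeros.
This contradiction settles case (b).
\end{proof}

\subsection{Generic motions}

\begin{proof}[Proof of Theorem \ref{th:nex}]
The equality $(N-3)p=N+1$ means $b=1$. Thus, by Lemma \ref{lem:reg} (i), the
assertion on (B) follows from that on (A).

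Put $\kappa_*:=1-b$ if $0<b<1$, and $\kappa_*:=0$ otherwise. Let $k\geq1$ be an
integer and let $J\subset(0,1)$ be an open interval with rational endpoints. Let
$\cF_1(k,J)$ be the set of $F\in\cF$ which admit a positive solution in
$\{0<d<1/k,\ t\in J\}$ such that $w:=d^\beta u/L-1$ satisfies
\[
 |w|\leq kd^{\kappa_*+1/k}.
\]
If $0<b<1$, we also take $e\in\mathbb Q^n$ and a point $z$ of a fixed countable
dense subset of $M$. Let $\cF_2(k,J,z,e)$ be the set of $F$ whose tubular
coordinates exist for $d<1/k$, and which admit a positive solution in the same
region with
\[
 |w|\leq kd^{1/k},\qquad
 \Pi[(e\cdot\omega)w]\geq r^{1-b}/k\quad\text{over the points }F_t(z),\ t\in J.
\]
These countably many sets contain every motion which admits a solution with (A).
This is clear unless $0<b<1$. In that case we use Lemma \ref{lem:reg} (iii): the
motion lies in some $\cF_1$ if $a\equiv0$, and in some $\cF_2$ otherwise.

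Suppose that one of these sets is dense in a nonempty open set
$\mathcal U\subset\cF$. Take $F\in\mathcal U$ and $t_0\in J$. We choose
$z_0\in M_{t_0}$ and $e$ as follows. For $\cF_2$, put $z_0:=F_{t_0}(z)$ and keep
the given $e$. For $\cF_1$ with $b>0$, take any $z_0$ and any normal vector
$e\neq0$. For $b=0$, add to $F$ a small translation which is linear in $t-t_0$,
so that $\mathbf v(z_0,t_0)\neq0$ at some point, and put
$e:=\mathbf v(z_0,t_0)$.

For some $\sigma\geq4$, the set $\mathcal U$ contains all smooth maps which are
close enough to $F$ in $C^{\sigma-1}$. Hence, for small $\eps>0$, the map
$F+\eps(t-t_0)_+^\sigma e$ is a $C^{\sigma-1}$-limit of elements of our set. The
corresponding solutions are locally uniformly bounded away from the limiting
singular set. A subsequence converges to a solution for the perturbed motion,
and the defining inequalities pass to the limit for small $d$.

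For $\cF_1$ with $b>0$, this solution satisfies (a) of Proposition
\ref{pro:key}. For $\cF_2$, it satisfies $a(z_0,t_0)\cdot e\geq N/k$. For $b=0$,
it satisfies $a(z_0,t_0)\cdot e=-\beta|e|^2/2\neq0$. Each case contradicts that
proposition. Therefore all our sets are nowhere dense, and the theorem follows.
\end{proof}

\section{Existence of singular solutions}\label{sec:ex}
\subsection{A coupled system}\label{subsec:sys}
Let $p_{sg}<p<p_S$ and let $\kappa>0$ be small. We use the operator $\cR$ of
Proposition \ref{pro:inverse}, which is a bounded right inverse of $\cL$ for the
profiles and weights chosen below.

Let $0\leq\chi\leq1$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$, and put $\chi_\rho:=\chi(r/\rho)$. For radii
$\rho_1\leq\rho/4$ and $\rho\leq r_0/8$, we seek a solution in the form
\[
 u=\chi_\rho v+\psi,\qquad v:=\Phi(1+w).
\]
Put $h:=\chi_{\rho_1}\psi/\Phi$ and
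\begin{align*}
 \cI(w,\psi)&:=\chi_{2\rho}\bigl[\cE(1+w)+W\bigl((1+w+h)^p-1-pw\bigr)\bigr],\\
 \cO(w,\psi)&:=|u|^p-\chi_\rho(v+\chi_{\rho_1}\psi)^p
 -v\,\cH\chi_\rho+2\nabla\chi_\rho\cdot\nabla v.
\end{align*}
The functions $w$ and $h$ will be small, so that $\cO=0$ for $r<\rho_1$.
Consider the system
\begin{equation}\label{eq:sys}
 \cL w=\cI(w,\psi)\quad\text{for }0<r<2\rho,\qquad
 \cH\psi=\cO(w,\psi)\quad\text{for }x\in\R^n.
\end{equation}
By \eqref{eq:id}, the first equation means $\cH v=(v+\chi_{\rho_1}\psi)^p$.
Hence \eqref{eq:sys} implies $\cH u=|u|^p$ outside $\cM$.

The weighted norms are taken over $r\leq8\rho$, where our weights will be
bounded by an absolute constant. Suppose that $\|w\|_{2,\varpi}\leq\delta$ and
$\|h\|_{0,\varpi}\leq\delta$ with $\delta$ small. Since $s^p$ is smooth near
$s=1$, \eqref{eq:E} gives
\begin{equation}\label{eq:lipI}
\begin{gathered}
 \|\cI(w,\psi)-\cI(\tilde w,\tilde\psi)\|_{0,\varpi}
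 \leq C(\rho+\delta)\|w-\tilde w\|_{2,\varpi}+C\|h-\tilde h\|_{0,\varpi},\\
 \|\cI(0,0)\|_{0,\varpi}\leq C\sup_{r\leq8\rho}r/\varpi(r)
\end{gathered}
\end{equation}
for any two such pairs. Here $C$ does not depend on $\rho$, $\rho_1$ or $\eps$.

\subsection{Arbitrary motions}

\begin{proof}[Proof of Theorem \ref{th:ex} {\rm(i)}]
Take $\Phi=\Phi_\infty$, $\rho_1=\rho/4$ and $\varpi=(r/\rho)^\kappa$, where
$\kappa\leq\min\{\kappa_0,\beta,1\}$. Extend $w^0:=d^\beta u_0/L-1$ to positive
times by $D_tw^0=0$. Then $\|w^0\|_{2,\varpi}\leq C\rho^{\kappa_0}$. For
$f\in L^\infty(\R^n\times(0,T))$, put $\|f\|_*:=T^{1/2}\sup|f|$ and
\[
 \psi(t):=e^{t\Delta}\bigl[(1-\chi_\rho(\cdot,0))u_0\bigr]
 +\int_0^te^{(t-s)\Delta}f(s)\,ds.
\]
We consider the map
\[
 (w,f)\longmapsto
 \bigl(w^0+\cR[\cI(w,\psi)-\chi_{2\rho}\cL w^0],\ \cO(w,\psi)\bigr)
\]
on the ball $\|w\|_{2,\varpi}+\|f\|_*\leq\delta$.

Fix $\rho$ for the moment. The initial value of $\psi$ vanishes for $r<\rho$.
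Hence the first term of $\psi$ tends to $0$ as $T\to0$, with all derivatives, on
the support of $\chi_{\rho_1}$. The norm of the second term in $C^{1/2,1/4}$ is
at most $CT^{3/4}\sup|f|$. Since $1/\Phi=O(r^\beta)$, we see that
$\|h\|_{0,\varpi}\to0$, and that the Lipschitz constant of $f\mapsto h$ is
$O(T^{1/4})$. Moreover, $\cO$ is bounded and Lipschitz into $L^\infty$ uniformly
in $T$, because it vanishes for $r<\rho_1$. Its size and Lipschitz constant in
$\|\cdot\|_*$ are therefore $O(T^{1/2})$.

Now choose $\delta$, then $\rho$, and then $T$ small. By \eqref{eq:lipI}, the
map is a contraction of the ball. Its fixed point solves \eqref{eq:sys}, and
$u(\cdot,0)=u_0$. Since $w=O(r^\kappa)$ and $\psi$ is bounded, $u$ satisfies
(A). Outside $\cM$, it is a locally bounded, and hence classical, solution of
$\cH u=|u|^p$. Its negative part is bounded and subcaloric, and vanishes near
$\cM$ and at $t=0$. Thus $u\geq0$, and the strong maximum principle gives $u>0$
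for $t>0$.

Finally, $u^p=O(d^{-\beta-2})$ is locally integrable, as $\beta+2<N$.
Multiplying a test function by $1-\chi_\lambda$ produces an error
$O(\lambda^{N-2-\beta})$ in the weak formulation. Letting $\lambda\to0$, we
obtain the equation across $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex} {\rm(ii)}]
Take $\Phi=\Phi_\eps$, $\rho_1=R_1\eps$, $\rho=R\eps$ and
$\varpi=\min\{(r/\eps)^\kappa,(r/\eps)^{-\kappa}\}$. Write
$\langle d\rangle:=1+d/\eps$, and put
\[
 \|f\|_*:=\sup\eps^{\beta+2}\langle d\rangle^{\gamma+2}|f|,\qquad
 \psi(t):=\int_0^\infty e^{s\Delta}f(t-s)\,ds.
\]
By Lemma \ref{lem:heat} and the H\"older estimate on the scale $\eps$,
\begin{equation}\label{eq:outer}
 |\psi|\leq C\eps^{-\beta}\langle d\rangle^{-\gamma}\|f\|_*,\qquad
 \|h\|_{0,\varpi}\leq C(R_1)\|f\|_*.
\end{equation}
For $\Lambda\geq\max\{1,C(R_1)\}$, consider the map
\[
 (w,f)\longmapsto\bigl(\cR\cI(w,\psi),\ \cO(w,\psi)\bigr)
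\]
on the ball $\|w\|_{2,\varpi}+\Lambda\|f\|_*\leq\delta$.

Put $\gamma_1:=\min\{\gamma(p-1)-2,\ N-2-\gamma\}>0$. For $d\geq\eps$, we have
\[
 \Phi\leq C\eps^{-\beta}\langle d\rangle^{2-N},\qquad
 (\Phi+|\psi|)^{p-1}\leq C\eps^{-2}\langle d\rangle^{-2-\gamma_1}.
\]
Since $\cO$ vanishes for $r<R_1\eps$, its Lipschitz constant with respect to $f$
is at most $CR_1^{-\gamma_1}$. For $r\leq\rho$, we have
$\cO=|v+\psi|^p-(v+\chi_{\rho_1}\psi)^p$. The derivative of $|s|^p$ is locally
H\"older continuous with exponent $p_1:=\min\{1,p-1\}$. Hence the Lipschitz
constant of $\cO$ with respect to $w$ is at most $C\delta^{p_1}$ in this region.
For $\rho\leq r\leq2\rho$, it is at most $CR^{-\gamma_1}$, and beyond that $\cO$
does not depend on $w$. In the same way,
$\|\cO(0,0)\|_*\leq CR^{-\gamma_1}$. By \eqref{eq:lipI}, we also have
$\|\cI(0,0)\|_{0,\varpi}\leq C\eps R^{1+\kappa}$.

We choose, in this order, $R_1$ large, $\Lambda$ large, $\delta$ small, $R$
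large and $\eps$ small. By these bounds, \eqref{eq:lipI} and \eqref{eq:outer},
the map is a contraction of the ball. Its fixed point gives a solution of
$\cH u=|u|^p$ which satisfies (A) and the stated upper bound. The negative part
$u_-$ is subcaloric and bounded by a multiple of $(\eps+d)^{-\gamma}$. Hence, by
Lemma \ref{lem:heat},
\[
 u_-(t)\leq e^{s\Delta}u_-(t-s)\to0\qquad\text{as }s\to\infty.
\]
We conclude as in (i).
\end{proof}

\begin{remark}\label{rem:rough}
Let $m=0$ and $M_t=\{\xi(t)\}$. Theorem \ref{th:ex} (ii) remains true if we only
assume
\[
 |\xi(t)-\xi(s)|\leq C_0\min\{|t-s|^\alpha,|t-s|^{1/2}\},\qquad 1/2<\alpha\leq1.
\]
Indeed, let $\xi_r$ be the mollification of $\xi$ on the time scale $r^2$. Then
$\vartheta^i(r^2\partial_t)^j\xi_r=O(r^{2\alpha})$ for $i+j\geq1$. Thus
$x=y+\xi_{|y|}(t)$ defines coordinates for small $r=|y|$, in which
$d=r(1+O(r^{2\alpha-1}))$. With $\cT=\partial_t$ in these coordinates, the first
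estimate of \eqref{eq:E} holds with $r^{2\alpha-1}$ in place of $r$. The
operator $\cL$ and Lemma \ref{lem:heat} are unchanged. Hence the proof applies
with $\kappa\leq2\alpha-1$, after replacing $\rho$ by $\rho^{2\alpha-1}$ and
$r/\varpi$ by $r^{2\alpha-1}/\varpi$ in \eqref{eq:lipI}.
\end{remark}

\subsection{Analytic curves}

\begin{proof}[Proof of Theorem \ref{th:an}]
Take $\Phi=\Phi_\infty$ and $y=x-\xi(t)$. Then \eqref{eq:w} reads
\[
 -\cA w=\cE(1+w)-r^2\partial_tw+\sum_{i\geq2}q_iw^i,\qquad
 \cE v=r\xi'\cdot(r\nabla v-\beta\omega v),
\]
with bounded coefficients $q_i$. Extend $\xi'$ to a bounded holomorphic function
on a complex neighborhood of $[0,1]$. Let $\delta(t)\leq1$ be the distance to
the boundary of this neighborhood.

Since $-b/2+\nu_\ell=\ell+\beta+o(1)$, we can choose $\gamma_0\in(0,1/2)$ such
that the numbers $\lambda_k:=k/2+\gamma_0$, $k\geq1$, stay at a positive
distance from all indicial values. Factoring $I_\ell$, we obtain
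\[
 |I_\ell(\lambda_k+is)|\geq c(k+|s|+\ell)\qquad(s\in\R).
\]
Let $\|\cdot\|_j$ be the $H^j$-norm on the half-cylinder
$\{(\log r,\omega);\,r<1\}$, and fix $j>N/2$. Using an extension operator and
the Fourier transform in $\log r$, we obtain real linear maps $f_k\mapsto v_k$
such that
\[
 -\cA(r^{\lambda_k}v_k)=r^{\lambda_k}f_k,\qquad
 k\|v_k\|_j+\|v_k\|_{j+1}\leq C\|f_k\|_j.
\]
Put $w_k:=r^{\lambda_k}v_k$, where $f_1:=r^{-\lambda_1}\cE1\in H^j$ and
\[
 r^{\lambda_k}f_k:=\cE w_{k-1}-r^2\partial_tw_{k-1}
 +\sum_{i\geq2}q_i\sum_{k_1+\dots+k_i=k}w_{k_1}\cdots w_{k_i}\qquad(k\geq2).
\]
Each term on the right contains at least the power $r^{\lambda_k}$, and $H^j$ is
an algebra. We use Nagumo's lemma (see \cite{Wa}): a holomorphic function
bounded by $\delta(t)^{-l}$ has a derivative bounded by
$3(l+1)\delta(t)^{-l-1}$. By induction, $\|f_k(t)\|_j\leq a_k\delta(t)^{1-k}$,
where $a_1=C$ and
\[
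 a_k=Ca_{k-1}+\sum_{i\geq2}C^i\sum_{k_1+\dots+k_i=k}a_{k_1}\cdots a_{k_i}.
\]
The series $A(s)=\sum a_ks^k$ solves $A=Cs+CsA+\sum_{i\geq2}(CA)^i$, and so it
converges near $0$ by the implicit function theorem. Hence $w:=\sum w_k$
converges for small $r$ and for $t$ near $[0,1]$, together with its first
derivatives. It solves \eqref{eq:w} and satisfies $w=O(r^{1/2})$. By parabolic
regularity, $u=\Phi(1+w)$ is the required solution.
\end{proof}

\section{Geometric facts}\label{sec:geom}
Let $F$ be a uniform motion. By the first inequality in \eqref{eq:F} and the
bounds on the derivatives, the $M_t$ have tubular neighborhoods of a fixed
width; compare \cite[Section 5]{TY}. We take $r_0$ so small that $r/2<d<2r$ on
each $Q_P$.

\begin{proposition}\label{pro:geom}
The following hold for $\Phi=\Phi_\infty$ and $\Phi=\Phi_\eps$, with constants
independent of $\eps$.
\begin{itemize}
\item[(i)] $\cE$ contains no time derivative and satisfies \eqref{eq:E}.
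\item[(ii)] Tangential fields and $\cT$ commute with $\Pi$, $\vartheta$ and
functions of $r$. Iterated commutators of tangential fields with $\cL$ or $\cE$
are bounded from $|\cdot|_{k+2,P}$ to $|\cdot|_{k,P}$, and tangential
derivatives of $\cE1$ are $O(r)$ in these norms.
\item[(iii)] After rescaling on $Q_P$, the operator $\cL$ is uniformly parabolic
and its coefficients are bounded in every $C^k$. If $\Phi=\Phi_\infty$, its
parabolic blow-ups at points of $\cM$ converge locally to
$\cL_0=r^2(\partial_t-\Delta_z)-\cA$.
\end{itemize}
\end{proposition}

\begin{proof}
Parametrize $M_t$ locally by $X(z,t)$ with $\partial_tX=\mathbf V$, where the
coordinates $z$ are orthonormal at a given point. Let $n_1,\dots,n_N$ be a
smooth orthonormal normal frame, and write $x=X+\sum y_kn_k$. The lifts of the
coordinate fields are
\[
 D_j=\partial_{z_j}-\sum_{k,l}y_k(\partial_{z_j}n_k\cdot n_l)\partial_{y_l},
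\]
and $D_t$ is given by the same formula with $t$ in place of $z_j$. The sums are
infinitesimal rotations in $y$. This proves the commutation relations in (ii).

The vectors $D_jx$ and $D_tx-\mathbf V$ are tangent to $M_t$, and the latter is
linear in $y$. Put $g_{ij}:=D_ix\cdot D_jx$ and $g:=\det(g_{ij})$. Since the
$D_j$ preserve the measure $dz\,dy$, we have
\[
 \Delta=g^{-1/2}\sum_{i,j}D_i(g^{1/2}g^{ij}D_j\,\cdot\,)+\Delta_y
 +\nabla_y\log\sqrt g\cdot\nabla_y.
\]
Here $\nabla_y\log\sqrt g=-\mathbf H$ at $y=0$. If the coefficients of the first
term are evaluated at $y=0$, we obtain $D_t-\cT$. Therefore
\[
 \cT-\Delta_y-\cH=\mathbf v\cdot\nabla_y+\mathcal B,
\]
where $\mathcal B$ is a combination of $D_iD_j$, $D_j$ and $\partial_{y_k}$ with
smooth coefficients vanishing at $y=0$. Since $D_j\Phi=0$ and the functions
$\vartheta^k\Phi/\Phi$ are bounded, this proves (i).

The operators $\cL$ and $\cE$ are combinations of $r^2\partial_t$,
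$r^2\partial_x^2$, $r\partial_x$ and $1$, and their coefficients remain bounded
under tangential differentiation. The commutator of a tangential field with
$\partial_t$ or $\partial_{x_i}$ is a smooth spatial vector field. This gives
the rest of (ii). Under a blow-up, the rotation terms in $D_j$ and $D_t$ tend to
zero and $g_{ij}\to\delta_{ij}$. This gives (iii).
\end{proof}

\begin{lemma}\label{lem:heat}
Let $0<\lambda<N$. For all $\eps,s>0$ and all $(x,t)$,
\[
 e^{s\Delta}\bigl[(\eps+d(\cdot,M_{t-s}))^{-\lambda}\bigr](x)
 \leq C\bigl(\eps+\sqrt s+d(x,M_t)\bigr)^{-\lambda}.
\]
\end{lemma}

\begin{proof}
The maps $F_t$ are uniformly bi-Lipschitz. Hence, for $\rho\leq l$, the part of
$M_t$ in a ball of radius $2l$ is covered by $C(l/\rho)^m$ balls of radius
$\rho$. It follows that $|B_l(x)\cap\{d<\rho\}|\leq C\rho^Nl^m$, and so
$\int_{B_l(x)}d^{-\lambda}\leq Cl^{n-\lambda}$. Thus the left-hand side is at
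most $Cs^{-\lambda/2}$. It is also at most $\eps^{-\lambda}$.

It remains to treat the case $D:=d(x,M_t)\geq4C_0\sqrt s$. By \eqref{eq:F}, we
have $d(\cdot,M_{t-s})\geq D/2$ on $B_{D/4}(x)$. Outside this ball, the heat
kernel at time $s$ is at most $Ce^{-cD^2/s}$ times the kernel at time $2s$. The
left-hand side is therefore bounded by
$CD^{-\lambda}+Ce^{-cD^2/s}s^{-\lambda/2}\leq CD^{-\lambda}$.
\end{proof}

\section{The linearized equation}\label{sec:lin}
\subsection{An a priori estimate}
In this subsection, $b\geq0$ and $\Phi=\Phi_\infty$. We fix
$\kappa\leq\kappa'$ and assume one of the following.
\begin{itemize}
\item[(H1)] $\kappa>-b/2$, and $[\kappa,\kappa']$ contains no indicial value.
\item[(H2)] $\kappa>0$, and only radial functions $w$ are considered.
\end{itemize}

\begin{lemma}\label{lem:liou}
If $\cL_0w=0$ and $|w|\leq C(r^\kappa+r^{\kappa'})$ in
$\R^m\times(\R^N\setminus\{0\})\times(-\infty,0]$, then $w=0$.
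\end{lemma}

\begin{proof}
Let $Y$ be $r^{b/2}$ times the coefficient of a spherical harmonic of degree
$\ell$ in $w$, where $\ell=0$ under (H2). Put $\nu:=\nu_\ell$,
$\mu:=\kappa+b/2>0$ and $\mu':=\kappa'+b/2$. Then $\re\nu\notin[\mu,\mu']$ and
\[
 (\partial_t-\Delta_z)Y=Y_{rr}+r^{-1}Y_r-\nu^2r^{-2}Y.
\]
By interior estimates, $Y$ and its scale-invariant derivatives are
$O(r^\mu+r^{\mu'})$. For $t\leq0$ and $s:=t_1-t>0$, put
\[
 J(z_1,t_1):=\int_{\R^m}\int_0^\infty Y(z,r,t)\,s^{-1-\nu-m/2}r^\nu
 \exp\Bigl(-\frac{r^2+|z-z_1|^2}{4s}\Bigr)r\,dr\,dz.
\]
The kernel solves the adjoint equation, and the boundary terms at $r=0$ vanish
because $\mu+\re\nu>0$. Hence $J$ does not depend on $t$, and it is defined for
all $t_1\in\R$. By scaling,
\[
 |\partial_{t_1}^kJ|\leq C_ks^{-k}
 \bigl(s^{(\mu-\re\nu)/2}+s^{(\mu'-\re\nu)/2}\bigr).
\]
Letting $t\to-\infty$ with $k$ large, we see that $J$ is a polynomial in $t_1$.
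The two exponents in the parentheses are both positive or both negative. Thus,
for $t_1\leq0$, letting $t\to t_1$ or $t\to-\infty$ gives $J=0$. Therefore
$J\equiv0$.

Convolution with a Gaussian in $z$ is injective on bounded functions. Hence
\[
 \int_0^\infty Y(z,r,t)r^{\nu+1}e^{-r^2/(4s)}\,dr=0\qquad\text{for all }s>0.
\]
By the uniqueness of the Laplace transform, $Y=0$.
\end{proof}

\begin{proposition}\label{pro:apriori}
There are $\delta,C>0$ with the following property. Let $\varpi$ be a weight
with $\kappa\leq\vartheta\log\varpi\leq\kappa'$. Let $w$ be defined for
$t\leq t_2$, vanish for $r\geq\delta$, and satisfy $\|w\|_{2,\varpi}<\infty$.
Then
\[
 \|w\|_{2,\varpi}\leq C\|\cL w\|_{0,\varpi}.
\]
The same holds, with a smaller $\delta$, if a negligible operator is added to
$\cL$.
\end{proposition}

\begin{proof}
Otherwise there are $\delta_j\to0$, weights $\varpi_j$ and functions $w_j$ with
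$\|w_j\|_{2,\varpi_j}=1$ and $\|\cL w_j\|_{0,\varpi_j}\to0$. By the Schauder
estimate, there are points $(z_j,y_j,t_j)$ at which
$|w_j|\geq c\varpi_j(r_j)$, where $r_j:=|y_j|\leq\delta_j$. Rescale by $r_j$
around $(z_j,t_j)$ and divide by $\varpi_j(r_j)$. A subsequence converges to a
nonzero solution of $\cL_0w=0$ for $t\leq0$, with
$|w|\leq r^\kappa+r^{\kappa'}$. This contradicts Lemma \ref{lem:liou}. A
negligible operator is absorbed into the left-hand side when $\delta$ is small.
\end{proof}

\subsection{A right inverse}
In this subsection, $p_{sg}<p<p_S$, so that $b<0$. We consider the pairs
\[
 (\Phi,\varpi)=(\Phi_\infty,(r/\rho)^\kappa),\qquad
 (\Phi,\varpi)=\bigl(\Phi_\eps,\min\{(r/\eps)^\kappa,(r/\eps)^{-\kappa}\}\bigr).
\]
Write $\cA_0:=\vartheta^2+B\vartheta+(p-1)W$ and $\varpi_1:=r^\kappa\varpi$.

\begin{lemma}\label{lem:ode}
For small $\kappa>0$, the following hold with $C$ independent of $\rho$ and
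$\eps$.
\begin{itemize}
\item[(i)] If $\cA_0Y=0$ and $r\leq r'$, then
\[
 (|Y|+|\vartheta Y|)(r)\leq
 C\frac{\varpi_1(r)}{\varpi_1(r')}(|Y|+|\vartheta Y|)(r').
\]
\item[(ii)] There is a function $h(r)$ with $C^{-1}\varpi\leq h\leq C\varpi$ and
$(N-1-\cA_0)h=\varpi$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, we may assume $\rho=\eps=1$. Since $b<0<N-2+b$, both roots of $I_0$
have positive real parts. Take $2\kappa$ smaller than these real parts and
smaller than $1$. Then (i) is clear for $\Phi_\infty$. For $\Phi_1$, the
operator $\cA_0$ tends at a power rate to $I_0(\vartheta)$ as $r\to0$, and to
$\vartheta(\vartheta-N+2)$ as $r\to\infty$. Since
$\varpi_1=\min\{r^{2\kappa},1\}$, Gronwall's inequality on $(0,1]$ and on
$[1,\infty)$ gives (i).

The function $h_1:=-\Phi'/\Phi$ is comparable to $1/r$ and solves
$(N-1-\cA_0)h_1=0$. Put $\mu:=r^{N-2}\Phi^2$, so that $\vartheta\log\mu=B$. Then
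\[
 h(r):=h_1(r)\int_0^r\frac1{\mu h_1^2}
 \Bigl(\int_{r'}^\infty\mu h_1\varpi\,\frac{dr''}{r''}\Bigr)\frac{dr'}{r'}
\]
solves the equation in (ii). At both ends, $\mu h_1\varpi$ is comparable to a
negative power of $r$, and $\varpi/h_1$ to a positive power. Hence $h$ is
comparable to $\varpi$.
\end{proof}

\begin{proposition}\label{pro:inverse}
For small $\kappa>0$, there is a linear operator $\cR$ such that
\[
 \cL\cR f=f\quad\text{for }0<r<2r_0,\qquad
 \|\cR f\|_{2,\varpi}\leq C\|f\|_{0,\varpi}
\]
for all $f$ which are defined for $t\in\R$ and vanish for $r\geq r_0/2$. The
same holds on the time interval $[0,T]$, with $\cR f=0$ at $t=0$. The constant
$C$ does not depend on $\rho$, $\eps$ or $T$.
\end{proposition}

\begin{proof}
On $[0,T]$, we extend $f$ by zero. It suffices to find a distributional solution
$w$, linear in $f$, such that $\sup|w|/\varpi\leq C\sup|f|/\varpi$, and such
that $w$ vanishes for $t<0$ whenever $f$ does. The Schauder estimates, which
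hold up to an initial time with zero data, then finish the proof. Since $\Pi$
commutes with $\cL$, we treat $f-\Pi f$ and $\Pi f$ separately.

\emph{Step 1. The nonradial part.}
Let $\Pi f=0$ and $|f|\leq\varpi$. Solve $\cL w=f$ in
$\{1/j<r<4r_0,\ t>-j\}$ with zero initial and boundary values. By uniqueness,
$\Pi w=0$. Put $U:=(\Pi w^2)^{1/2}$. Since tangential fields commute with $\Pi$,
the Cauchy--Schwarz inequality gives
\[
 U\cT U\leq\Pi(w\cT w),\qquad -U\vartheta^2U\leq-\Pi(w\vartheta^2w)
\]
where $U>0$. Moreover, $-\Pi(w\Delta_Sw)\geq(N-1)U^2$. Hence
\[
 r^2\cT U+(N-1-\cA_0)U\leq\varpi
\]
there. The comparison principle and Lemma \ref{lem:ode} (ii) give
$U\leq h\leq C\varpi$. Let $j\to\infty$ along a fixed ultrafilter, so that the
limit is linear in $f$. Interior estimates turn the bound on $U$ into
$|w|\leq C\varpi$ for $r<3r_0$.

\emph{Step 2. A radial source on one scale.}
On radial functions, $\cL=r^2\cT-\cA_0$ makes sense on $\cM\times(0,\infty)$.
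Suppose that $|f|\leq1$ and that $f$ is supported in
$\lambda\leq r\leq2\lambda$. In this step, we replace $r/\lambda$ by $r$ and
$\lambda^2\cT$ by $\cT$, and rescale $\cA_0$ and $\varpi_1$ accordingly.

For a bounded function $g$ on $\cM$, let $(S(s)g)(\cdot,t)$ be the value at time
$t$ of the solution of $\cT v=0$ which equals $g$ at time $t-\lambda^2s$. Then
$S(s)$ is a contraction in $L^\infty$, and $(\partial_s+\cT)S(s)g=0$ in
distributions. It commutes with the heat semigroup $e^{s\partial_r^2}$ on the
line.

Let $0<s_0<1$. Choose a function $0\leq\Theta\leq1$ of Gevrey class $3/2$, with
$\Theta(s)=1$ for $s\leq s_0/2$ and $\Theta(s)=0$ for $s\geq s_0$. Thus
$|\Theta^{(k)}|\leq C(s_0)^{k+1}(k!)^{3/2}$. Let $\zeta\in C_0^\infty(1/2,3)$
equal $1$ on $[1,2]$. With $\tilde f:=r^{-2}f$, put
\[
 w_1:=\zeta\int_0^\infty\Theta(s)S(s)e^{s\partial_r^2}\tilde f\,ds,\qquad
 g:=\zeta\int_0^\infty\Theta'(s)S(s)e^{s\partial_r^2}\tilde f\,ds.
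\]
The first integral and its $r$-derivative are $O(\sqrt{s_0})$. On the support of
$\zeta$, the operator $r^{-2}\cA_0$ differs from $\partial_r^2$ by terms of
lower order with bounded coefficients. Hence
\[
 r^{-2}\cL w_1=\tilde f+g+E,\qquad |E|\leq C\sqrt{s_0},
\]
where $E$ is supported in $1/2<r<3$ and $C$ does not depend on $s_0$.

The term $g$ is not small, but it is very smooth with respect to $\cT$. Indeed,
integration by parts in $s$ gives
\[
 \cT^kg=\zeta\int_0^\infty S(s)\,
 \partial_s^k\bigl[\Theta'(s)e^{s\partial_r^2}\tilde f\,\bigr]\,ds.
\]
The semigroup $e^{s\partial_r^2}$ is analytic in $L^\infty$ for $s>0$, and
$\Theta'$ vanishes near $0$. Therefore
\begin{equation}\label{eq:gevrey}
 |\cT^kg|\leq C(s_0)^{k+1}(k!)^{3/2}.
\end{equation}

We remove $g$ by solving the equation in the direction of decreasing $r$. For a
function $\varphi$ which vanishes for $r\geq3$, let $V\varphi$ be the solution
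of $-r^{-2}\cA_0Y=\varphi$ which vanishes for $r\geq3$. Then
\[
 V\varphi(r)=\int_r^3G(r,r')\varphi(r')r'\,dr',
\]
where $G(\cdot,r')$ solves $\cA_0G=0$ with $G=0$ and $\vartheta G=1$ at $r=r'$.
By Lemma \ref{lem:ode} (i),
\[
 |G(r,r')|\leq C\min\{1,\log(r'/r)\}\frac{\varpi_1(r)}{\varpi_1(r')}.
\]
Since $r'\min\{1,\log(r'/r)\}\leq C(r'-r)$, we obtain
\[
 \frac{|V\varphi(r)|}{\varpi_1(r)}\leq
 C\int_r^3(r'-r)\frac{|\varphi(r')|}{\varpi_1(r')}\,dr',\qquad
 \sup\frac{|V^k\varphi|}{\varpi_1}\leq
 \frac{C^k}{(2k)!}\sup\frac{|\varphi|}{\varpi_1}.
\]
By \eqref{eq:gevrey}, the series
\[
 w_2:=\sum_{k\geq0}(-1)^kV^{k+1}\cT^kg
\]
converges, and $|w_2|\leq C(s_0)\varpi_1(r)/\varpi_1(1)$. As $V$ commutes with
$\cT$, the series for $r^{-2}\cL w_2$ telescopes to $g$. Thus $w:=w_1-w_2$
vanishes for $r\geq3$, and
\[
 \cL w=f+r^2E,\qquad |w|\leq C(s_0)\varpi_1(r)/\varpi_1(1).
\]

\emph{Step 3. Summation over the scales.}
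Let $f$ be radial, with $|f|\leq\varpi$ on $\cM\times(0,\infty)$. Split it into
its parts on $\lambda\leq r<2\lambda$, where $\lambda\in2^{\mathbb Z}$. Apply
Step 2 to each part, and let $\cR_0f$ be the sum of the resulting functions.
Then
\[
 |\cR_0f|\leq C(s_0)\sum_{\lambda\geq r/3}
 \varpi(\lambda)\frac{\varpi_1(r)}{\varpi_1(\lambda)}
 =C(s_0)\varpi(r)\sum_{\lambda\geq r/3}(r/\lambda)^\kappa
 \leq C(s_0)\varpi(r).
\]
The supports of the errors have bounded overlap, and so
$|\cL\cR_0f-f|\leq C\sqrt{s_0}\,\varpi$. Fix $s_0$ with $C\sqrt{s_0}\leq1/2$.
Then $\cL\cR_0$ is invertible on $\varpi L^\infty$ by a Neumann series, and
$\cR_0(\cL\cR_0)^{-1}$ is a bounded right inverse of $\cL$ on radial functions.
Every operation in Steps 1--3 preserves the property of vanishing for $t<0$.
This proves the proposition.
\end{proof}

\end{document}
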